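\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{The analytic part of Vitushkin's conjecture\\ without a $Tb$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nazarov, Treil and Volberg proved that if a set of finite length carries a
nonzero bounded complex density with bounded maximal Cauchy integral, then it
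carries a nonnegative one. We give a short self-contained proof, valid for
every finite measure in the plane. It uses the Hahn--Banach theorem,
Melnikov's identity and Schauder's fixed point theorem, and no
Calder\'on--Zygmund theory. The last three sections recover the quantitative
versions of the theorem, with smaller exponents.
\end{abstract}

\noindent{\bf Table of contents}

\medskip

\noindent{\bf
0. What is proved here\\
I. The Cauchy transform $\Ca$\\
II. Exponentials\\
III. Construction of the measure $\s$\\
IV. Curvature\\
V. Construction of the measure $\rho$\\
VI. The proof of the Main Theorem\\
VII. The proof of Theorem 1. Keeping track of the constants\\
VIII. A big piece on which the Cauchy operator is bounded\\
IX. Allowing an exceptional set}

\sect{0. What is proved here}

The analytic capacity $\gamma(E)$ of a compact set $E\subset\C$ is the largest
value of $\lim_{z\to\infty}|zf(z)|$ for $f$ analytic off $E$, bounded by $1$
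and vanishing at infinity. Vitushkin conjectured that a compact set of finite
length $\Ha(E)$ has positive analytic capacity exactly when it meets some
rectifiable curve in positive length. Such a curve forces $\gamma(E)>0$ by the
work of Calder\'on. The converse is due to David [D], who built on [DM].

The converse has a geometric part and an analytic part. The geometric part
([MV], [L]) finds a curve once we have a {\it positive} measure on $E$ with
bounded Cauchy transform. The assumption $\gamma(E)>0$ supplies only a
{\it complex} measure of this kind. The analytic part is the passage from
complex to positive, and it is our subject.

All measures below are finite Borel measures, and $B(z,r)$ is an open disk.
For a complex measure $\nu$ on $\C$ put
$$
\Ca\nu(z)=\int\frac{d\nu(\zeta)}{z-\zeta},\qquad
\Ca_r\nu(z)=\int_{\C\setminus B(z,r)}\frac{d\nu(\zeta)}{z-\zeta},\qquad
\Ca^*\nu(z)=\sup_{r>0}|\Ca_r\nu(z)|.
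$$
The first integral converges absolutely almost everywhere with respect to
area, and $\|\Ca\nu\|_\infty$ will always mean the essential supremum with
respect to area.

\head{Main Theorem:}
{\it Let $\mu$ be a finite positive measure on $\C$. Suppose that
$\|\Ca(\phi\mu)\|_\infty<\infty$ for some nonzero $\phi\in L^1(\mu)$. Then
there is a Borel function $\psi$ such that}
$$
0\le\psi\le1,\qquad \int\psi\,d\mu>0,\qquad
\sup_{z\in\C}\Ca^*(\psi\mu)(z)<\infty .
$$

The Main Theorem of Nazarov, Treil and Volberg [NTV] assumes $\mu=\Ha|E$,
$\phi\in L^\infty(\mu)$ and $\sup_\C\Ca^*(\phi\mu)<\infty$. It is a special
case, since $|\Ca\nu|\le\Ca^*\nu$ at every point of absolute convergence.
Their theorem on bounded Cauchy transforms of measures $\nu$ follows by taking
$\mu=|\nu|$.

The earlier proofs known to us all rest on a $Tb$-theorem for non-doubling
measures. The one in [NTV] uses suppressed kernels, random dyadic lattices and
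martingale decompositions; see also the books [Vo], [Du], [To], and [FV],
[MMP] for recent extensions. It gives a set on which the Cauchy operator is
bounded in $L^2$. From there one reaches $\psi$ through a weak type $(1,1)$
estimate and a duality argument as in [DO]. (Sarkar's recent proof of the
subadditivity of $\gamma$ [S] is function-theoretic, but its main results
concern $\gamma$ itself rather than positive measures.)

Our proof occupies Sections I--VI and quotes only textbook results. It has two
steps.

In the first step we look for a positive measure $\s$ with bounded Cauchy
transform which may live {\it anywhere in the plane}, and we ask only that it
not be singular to $\mu$. In the dual problem this freedom becomes a one-sided
bound, on the whole plane, for the real part of a test function. Such a
function can be exponentiated, and the exponential is small in
{\it modulus}, so the argument of $\phi$ no longer matters.

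In the second step we cut $\s$ down to a measure $\rho\le\mu$. We take a
common part $\tau$ of $\s$ and $\mu$ and solve the equation
$\rho=(1-|\Ca\rho|/\la)_+\tau$. The maximum principle gives $|\Ca\rho|\le\la$,
and the positivity of curvature shows that little mass is lost.

Several ingredients are borrowed. Separation followed by exponentiation is the
mechanism of Forelli's lemma and of the abstract F.~and M.~Riesz theorem
([Fo], [Gl]). Testing against a function equal to $1$ at infinity goes back to
Garabedian [Ga], and the localization formula is Vitushkin's [Vi]. Section IV
is Melnikov's identity [M], polarized as in [MV] and [Ve]. A bound on the
support of a reweighted measure is extended by a maximum principle in [ENV],
where the weight comes from an extremal problem. What we have not met
elsewhere is the Separation Lemma of Section III, which replaces the
$Tb$-theorem, and the equation for $\rho$, which replaces the weak type
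estimate and its dualization.

\head{Quantitative versions.}
The same two steps give the following.

\head{Theorem 1:}
{\it Let $\nu$ be a compactly supported complex measure with
$\|\Ca\nu\|_\infty\le1$ and $a:=|\nu(\C)|>0$. Put $N=1+\log(\|\nu\|/a)$. Then
there is a measure $\rho$ such that}
$$
0\le\rho\le|\nu|,\qquad \|\rho\|\ge\frac a{4N},\qquad
\|\Ca\rho\|_\infty\le9\sqrt N .
$$

Let $\gamma_+(K)$ be the supremum of the masses of positive measures on $K$
whose Cauchy transforms are bounded by $1$. If $\nu$ is supported on $K$, we
get
$$
\gamma_+(K)\ge\frac a{36}\Bigl(1+\log\frac{\|\nu\|}a\Bigr)^{-3/2}.
$$
Inequality (INV) of [NTV] loses instead the $21$st power of $\|\nu\|/a$ and a
factor involving the diameter of $K$. Sections VIII and IX treat the
quantitative form of Vitushkin's conjecture and the quantitative $Tb$-theorem,
which are Theorems 4 and 3 of [NTV].

The method has its limits. It is tied to the Cauchy kernel, whereas that of
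[NTV] extends to other Calder\'on--Zygmund kernels. Nor do we reprove Tolsa's
theorem $\gamma\le A\gamma_+$ [XT2], which removes the logarithm from the last
inequality. Here and below, $A$ denotes an absolute constant.

\sect{I. The Cauchy transform $\Ca$}

This section collects standard facts. Let $m$ be area measure divided by
$\pi$. For a function $g$ write $\Ca g=\Ca(g\,m)$ and $\|g\|_1=\int|g|\,dm$.
If $g\in C_c^\infty(\C)$, then $\Ca g$ is smooth, vanishes at infinity and
satisfies $\bar\partial\Ca g=g$. By Liouville's theorem these properties
determine it. By Fubini's theorem,
\begin{equation}\label{fub}
\int\Ca g\,d\nu=-\int g\,\Ca\nu\,dm
\end{equation}
for every bounded compactly supported $g$ and every measure $\nu$. If
$m_{z,r}$ is the uniform probability measure on $B(z,r)$, then
\begin{equation}\label{disk}
\Ca m_{z,r}(\zeta)=\frac{\overline{\zeta-z}}{\max(|\zeta-z|,r)^2}.
\end{equation}

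\head{Growth Lemma:}
{\it If $\rho\ge0$ and $\|\Ca\rho\|_\infty\le\la$, then
$\rho(B(z,r))\le\la r$ and $|\Ca_r\rho(z)|\le2\la$ for all $z\in\C$, $r>0$.}

\head{Proof:}
Fix $z$. The function $w\mapsto\int|w-\zeta|^{-1}d\rho(\zeta)$ is locally
integrable, so for almost every $r$ the theorems of Fubini and Cauchy give
$$
\rho(B(z,r))=\frac1{2\pi i}\oint_{|w-z|=r}\Ca\rho(w)\,dw\le\la r .
$$
Monotonicity extends the bound to all $r$. By \eqref{fub} and \eqref{disk},
$$
\Ca_r\rho(z)=\int\Ca\rho\,dm_{z,r}
-\frac1{r^2}\int_{B(z,r)}\overline{(z-\zeta)}\,d\rho(\zeta),
$$
and each term has modulus at most $\la$.\done

\sect{II. Exponentials}

In this section and the next, $\nu$ is a complex measure and $\mu$ a positive
measure with
$$
|\nu|\le\mu,\qquad \|\Ca\nu\|_\infty\le1,\qquad a:=|\nu(\C)|>0.\eqno(*)
$$
By a {\it test pair} $(g,v)$ we mean a complex function $g\in C_c^\infty(\C)$
together with a continuous function $v\ge0$ on the sphere
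$\widehat\C=\C\cup\{\infty\}$.

\head{Exponential Lemma:}
{\it Let $(g,v)$ be a test pair and let $t=\max_{\widehat\C}(v-\Re\Ca g)$.
Then}
$$
a(1-t)\le\int e^{-v}\,d\mu+\|g\|_1 .
$$

\head{Proof:}
Put $G=e^{-\Ca g}$, so that $|G|\le e^{t-v}\le e^t$. The function $1-G$
vanishes at infinity and $\bar\partial(1-G)=gG$. Hence $1-G=\Ca(gG)$.
Integrating against $\nu$ and using \eqref{fub}, we get
$$
\nu(\C)=\int G\,d\nu-\int gG\,\Ca\nu\,dm .
$$
Therefore $a\le e^t\bigl(\int e^{-v}d\mu+\|g\|_1\bigr)$. Finally,
$1-t\le e^{-t}$.\done

\sect{III. Construction of the measure $\s$}

The Hahn--Banach theorem lets us replace the maximum in the Exponential Lemma
by an average, with one averaging measure for all test pairs.

\head{Separation Lemma:}
{\it Assume $(*)$. There is a positive measure $\s$ on $\C$ such that
$\|\s\|\le a$, $\|\Ca\s\|_\infty\le1$, and
\begin{equation}\label{sep}
a\le N\s(S)+e^{-N}\|\mu\|+\mu(\C\setminus S)
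\end{equation}
for every Borel set $S\subset\C$ and every $N>0$.}

\head{Proof:}
Let $\mathcal U$ be the set of real continuous functions $u$ on $\widehat\C$
such that, for some test pair $(g,v)$,
$$
u\ge a\,(v-\Re\Ca g-1)+\int e^{-v}\,d\mu+\|g\|_1\qquad\text{on }\widehat\C .
$$
At each point the right side is a convex function of $(g,v)$, so $\mathcal U$
is convex. By the Exponential Lemma, $\max u\ge0$ for every $u\in\mathcal U$.
Thus $\mathcal U$ misses the open convex cone of strictly negative functions.
The theorems of Hahn--Banach and Riesz give a nonzero positive measure $\s$ on
$\widehat\C$ with $\int u\,d\s\ge0$ for all $u\in\mathcal U$. Normalize it to
have mass $a$. By \eqref{fub}, every test pair then satisfies
$$
a\le\int v\,d\s+\int e^{-v}\,d\mu+\Bigl[\|g\|_1+\Re\int g\,\Ca\s\,dm\Bigr].
$$
Here $\Ca\s$ is the transform of $\s|\C$; a mass at infinity does not enter
the bracket, because $\Ca g(\infty)=0$.

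Multiplying $g$ by large positive numbers, we see that the bracket is never
negative. This means that $\|\Ca\s\|_\infty\le1$. Taking $g=0$, we obtain
$$
a\le\int v\,d\s+\int e^{-v}\,d\mu .
$$
The function $N1_S$ is a $(\s+\mu)$-almost everywhere limit of continuous
functions $v$ with values in $[0,N]$, so \eqref{sep} follows by dominated
convergence. Now discard the mass of $\s$ at infinity.\done

\sect{IV. Curvature}

For distinct points $z_1,z_2,z_3$ put
\begin{equation}\label{mel}
c^2(z_1,z_2,z_3)=\sum_{(i,j,k)}\frac1{(z_i-z_j)\overline{(z_i-z_k)}},
\end{equation}
where $(i,j,k)$ runs over the six permutations of $(1,2,3)$. Put $c^2=0$ if
two of the points coincide. Melnikov observed that this sum is nonnegative.
Indeed, with $p=z_1-z_2$, $q=z_1-z_3$ and $s=\Re p\bar q$, it equals
$$
\frac{2s}{|p|^2|q|^2}+\frac{2(|p|^2-s)}{|p|^2|p-q|^2}
+\frac{2(|q|^2-s)}{|q|^2|p-q|^2}
=\frac{4(|p|^2|q|^2-s^2)}{|p|^2|q|^2|p-q|^2}\ge0,
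$$
which is the inverse square of the circumradius of the triangle. As usual,
$c^2(\s)$ stands for $\iiint c^2\,d\s\,d\s\,d\s$.

If $\rho$ and $\s$ are real measures with bounded densities with respect to
area, each term of \eqref{mel} is absolutely integrable, and Fubini's theorem
gives
\begin{equation}\label{pol}
\iiint c^2\,d\rho\,d\rho\,d\s
=2\int|\Ca\rho|^2\,d\s+4\Re\int\Ca\rho\,\overline{\Ca\s}\,d\rho .
\end{equation}

\head{Curvature Lemma:}
{\it Let $0\le\rho\le\s$, where $\s$ has bounded density and $|\Ca\s|\le1$.
Then}
$$
c^2(\s)\le6\|\s\|\qquad\text{and}\qquad
\|\Ca\rho\|_{L^2(\s)}\le3\|\s\|^{1/2}.
$$

\head{Proof:}
The first inequality follows from \eqref{pol} with $\rho=\s$. Let
$X=\|\Ca\rho\|_{L^2(\s)}$. Since $c^2\ge0$, the left side of \eqref{pol} is at
most $c^2(\s)$. Hence $2X^2-4X\|\s\|^{1/2}\le6\|\s\|$, and so
$X\le3\|\s\|^{1/2}$.\done

\sect{V. Construction of the measure $\rho$}

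\head{Fixed Point Lemma:}
{\it Let $0\le\tau\le\s$, where $\tau$ has compact support and
$\|\Ca\s\|_\infty\le1$. For every $\la>0$ there is a measure $\rho$ such that}
$$
0\le\rho\le\tau,\qquad \|\Ca\rho\|_\infty\le\la,\qquad
\|\tau\|-\|\rho\|\le\frac3\la\sqrt{\|\s\|\,\|\tau\|}\,.
$$

\head{Proof:}
Suppose first that $\s$ has bounded density. On the Banach space $C_0(\C)$ of
continuous functions vanishing at infinity, consider the map
$$
Tf=\Ca\bigl((1-|f|/\la)_+\,\tau\bigr).
$$
For $|w|\le1$ we have
$$
|\Ca(w\tau)(z)|\le\int\frac{d\tau(\zeta)}{|z-\zeta|},\qquad
|\Ca(w\tau)(z)-\Ca(w\tau)(z')|\le
\int\Bigl|\frac1{z-\zeta}-\frac1{z'-\zeta}\Bigr|\,d\tau(\zeta).
$$
The first majorant is bounded and vanishes at infinity, and the second tends
to $0$ as $z'\to z$. So $T$ is a Lipschitz map of $C_0(\C)$ into itself, and
its range is relatively compact by the Arzel\`a--Ascoli theorem. By Schauder's
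theorem, $T$ has a fixed point $f$. Put $\rho=(1-|f|/\la)_+\tau$; then
$f=\Ca\rho$.

The bounded open set $\{|f|>\la\}$ carries no mass of $\rho$. Thus $f$ is
analytic in this set, while $|f|=\la$ on its boundary. By the maximum
principle the set is empty. Moreover, by the Curvature Lemma,
$$
\|\tau\|-\|\rho\|=\frac1\la\int|\Ca\rho|\,d\tau
\le\frac1\la\|\tau\|^{1/2}\|\Ca\rho\|_{L^2(\s)}
\le\frac3\la\sqrt{\|\s\|\,\|\tau\|}\,.
$$

In general, apply this to $\tau_\e=\tau*m_{0,\e}$ and $\s_\e=\s*m_{0,\e}$,
$0<\e<1$. They have bounded densities and the same masses as $\tau$ and $\s$,
and $|\Ca\s_\e|=|(\Ca\s)*m_{0,\e}|\le1$. The resulting measures
$\rho_\e\le\tau_\e$ are supported in a fixed disk. Let $\rho$ be their weak
limit along a sequence $\e\to0$. Then $0\le\rho\le\tau$ and
$\|\rho\|=\lim\|\rho_\e\|$. For $g\in C_c^\infty(\C)$ the inequality
$|\int\Ca g\,d\rho_\e|\le\la\|g\|_1$ passes to the limit, and by \eqref{fub}
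it gives $\|\Ca\rho\|_\infty\le\la$.\done

\sect{VI. The proof of the Main Theorem}

Since $\phi\mu\ne0$, there is $\chi\in C_c^\infty(\C)$ with
$\int\chi\phi\,d\mu\ne0$. Put $\nu=\chi\phi\mu$ and $f=\Ca(\phi\mu)$. Then
$$
\Ca\nu=\chi f-\Ca(f\,\bar\partial\chi)\qquad\text{almost everywhere},
$$
because the two sides vanish at infinity and have the same distributional
$\bar\partial$-derivative. So $\Ca\nu$ is essentially bounded. After
multiplying $\chi$ by a constant, we may assume that $\|\Ca\nu\|_\infty\le1$.

Let $\s$ be given by the Separation Lemma for the measures $\nu$ and $|\nu|$.
If $\s$ were singular to $\mu$, there would be a set $S$ with
$\s(S)=|\nu|(\C\setminus S)=0$. Letting $N\to\infty$ in \eqref{sep}, we would
get $\nu(\C)=0$, which is false.

Hence there is a nonzero compactly supported positive measure $\tau$ with
$\tau\le\s$ and $\tau\le\mu$. For large $\la$ the Fixed Point Lemma gives a
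nonzero measure $\rho=\psi\mu$ with $0\le\psi\le1$ and
$\|\Ca\rho\|_\infty\le\la$. By the Growth Lemma, $\Ca^*(\psi\mu)\le2\la$ at
every point of the plane.\done

\sect{VII. The proof of Theorem 1. Keeping track of the constants}

Take $\s$ from the Separation Lemma with $\mu=|\nu|$. By the Hahn
decomposition there is a set $S$ such that $\s\le\mu$ on $S$ and $\mu\le\s$
off $S$. The measure $\tau=\s|S+\mu|(\C\setminus S)$ lies below both $\s$ and
$\mu$. Since $N\ge1$ and $e^{-N}\|\mu\|=a/e$, inequality \eqref{sep} gives
$a\le N\|\tau\|+a/e$. Thus
$$
\|\s\|\le a\le2N\|\tau\| .
$$
In the Fixed Point Lemma with $\la=9\sqrt N$, the loss of mass is therefore at
most $\frac{\sqrt2}3\|\tau\|$. So $\|\rho\|\ge\frac12\|\tau\|\ge a/(4N)$.\done

\sect{VIII. A big piece on which the Cauchy operator is bounded}

Write $\|\Ca\|_{\mu|F}$ for the supremum over $r>0$ of the norms of the
operators $h\mapsto\Ca_r(h\,\mu|F)$ on $L^2(\mu|F)$.

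\head{Theorem 2:}
{\it Assume $(*)$ and put $\theta=a/\|\mu\|$. There is a Borel set $F$ with}
$$
\mu(F)\ge\frac a2,\qquad c^2(\mu|F)\le A\theta^{-4}a,\qquad
\|\Ca\|_{\mu|F}\le A\theta^{-2}.
$$

The set comes from the Separation Lemma. The passage from curvature to the
operator norm is of the kind used for the $T1$-theorem in [XT1] and [Ve]. We
need one elementary estimate: if $\mu(B(x,s))\le Ms$ for all $s>0$, then
\begin{equation}\label{tail}
\int_{\C\setminus B(x,r)}\frac{d\mu(y)}{|x-y|^2}
\le\int_r^\infty\frac{2\mu(B(x,s))}{s^3}\,ds\le\frac{2M}r .
\end{equation}

\head{Proof:}
Take $\s$ from the Separation Lemma. The Curvature Lemma for $\s*m_{0,\e}$ and
Fatou's lemma give $c^2(\s)\le6a$.

\head{Choice of $F$.}
Put $N=\log(8/\theta)$ and $\delta=\theta/(8N)$, so that
$1<\delta^{-1}\le A\theta^{-4/3}$. Choose $S$ with $\s\le\delta\mu$ on $S$ and
$\delta\mu\le\s$ off $S$. The first two terms on the right of \eqref{sep} are
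at most $a/8$ each, whence $\mu(\C\setminus S)\ge3a/4$. Let
$$
P(x)=\iint c^2(x,y,z)\,d\s(y)\,d\s(z),\qquad
F=\{x\notin S:\ P(x)\le24/\delta\}.
$$
Since $\int_{\C\setminus S}P\,d\mu\le6a/\delta$, Chebyshev's inequality gives
$\mu(F)\ge a/2$. Also $c^2(\mu|F)\le\delta^{-3}c^2(\s)\le A\theta^{-4}a$.

\head{Estimation of the norm.}
By the Growth Lemma, $\s(B(x,r))\le r$ and $|\Ca_r\s|\le2$. Fix $r>0$. Let
$p_r(z_1,z_2,z_3)$ be the sum of those terms of \eqref{mel} in which both
$|z_i-z_j|$ and $|z_i-z_k|$ are at least $r$. This function is bounded and
symmetric.

If no side of the triangle is shorter than $r$, then $p_r=c^2$. If at least
two sides are, then $p_r=0$. If exactly one is, then two terms survive and the
two long sides are within a factor $2$ of each other, so $|p_r|\le4/\ell^2$,
where $\ell$ is either long side. Fix the vertex $x$ and integrate in the
other two. By \eqref{tail}, each of the three positions of the short side
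contributes at most $4\cdot r\cdot(2/r)=8$. Hence
$$
\iint|p_r(x,y,z)|\,d\s(y)\,d\s(z)\le P(x)+24\le48/\delta\qquad(x\in F).
$$

Let $h$ be real and vanish off $F$, with $\|h\|_{L^2(\s)}=1$. Put
$X=\|\Ca_r(h\s)\|_{L^2(\s)}$. Expanding as in \eqref{pol}, and then using
$2|h(x)h(y)|\le h(x)^2+h(y)^2$, we get
$$
2X^2+4\Re\int h\,\Ca_r(h\s)\,\overline{\Ca_r\s}\,d\s
=\iiint p_r(x,y,z)h(x)h(y)\,d\s\,d\s\,d\s\le\frac{48}\delta .
$$
Thus $X^2\le4X+24/\delta$, and $X\le8\delta^{-1/2}$. Splitting a complex $h$
into real and imaginary parts, we obtain $\|\Ca\|_{\s|F}\le16\delta^{-1/2}$.
Since $\mu|F\le\delta^{-1}\s|F$,
$$
\|\Ca\|_{\mu|F}\le\delta^{-1}\|\Ca\|_{\s|F}\le16\delta^{-3/2}\le A\theta^{-2}.
\eqno\square
$$

\head{Back to Vitushkin's conjecture.}
This application, and nothing else in the paper, uses two published results.

\smallskip
1) If $E$ is compact and $\Ha(E)<\infty$, then every $f$ analytic off $E$ with
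$|f|\le1$ and $f(\infty)=0$ equals $\Ca(b\,\Ha|E)$ off $E$, for some $b$ with
$|b|\le1$ (see [To, Chapter 6]).

\smallskip
2) (David--L\'eger [L].) If $F$ is a Borel set with $0<\Ha(F)<\infty$ and
$c^2(\Ha|F)<\infty$, then countably many rectifiable curves cover
$\Ha$-almost all of $F$.

\smallskip
Let $E$ be compact, with $\Ha(E)<\infty$ and $\gamma(E)>0$. Apply 1) to an
extremal function $f$. As $E$ has zero area, $(*)$ holds with $\mu=\Ha|E$,
$\nu=b\mu$ and $a=\gamma(E)$. Theorem 2 gives $F\subset E$ with
$$
\Ha(F)\ge\frac{\gamma(E)}2,\qquad
c^2(\Ha|F)\le A\Bigl(\frac{\Ha(E)}{\gamma(E)}\Bigr)^4\Ha(F).
$$
This is Theorem 4 of [NTV], with exponent $4$ in place of $42$ and without the
diameter of $E$. By 2), the set $E$ meets a rectifiable curve in positive
length.

\sect{IX. Allowing an exceptional set}

In the quantitative $Tb$-theorem of [NTV], the Cauchy integral and the growth
of the measure are controlled only at most points. This case reduces to
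Theorem 2.

\head{Theorem 3:}
{\it Let $|\nu|\le\mu$, $a=|\nu(\C)|>0$ and $\theta=a/\|\mu\|$. Suppose that
for all $x$ outside a set of $\mu$-measure less than $a/4$,
\begin{equation}\label{good}
\Ca^*\nu(x)\le M\qquad\text{and}\qquad\mu(B(x,r))\le Mr\quad(r>0).
\end{equation}
Then there is a Borel set $F$ with $\mu(F)\ge a/4$ and
$\|\Ca\|_{\mu|F}\le AM\theta^{-2}$.}

\medskip
In Theorem 3 of [NTV] one has $\|\mu\|=1$, and the two bounds in \eqref{good}
hold with constants $L$ and $M$ outside a set of measure at most $a/16$. The
conclusion there is $\mu(F)\ge3a/16$ with the norm bound $ALMa^{-20}$. We
obtain $A\max(L,M)\,a^{-2}$.

To prove the theorem we spread the mass at each exceptional point over a disk.
This is a variant of the suppression of the kernel in [NTV], performed on the
measure so that the kernel remains the Cauchy kernel.

\head{Proof:}
Multiplying $\mu$ and $\nu$ by a constant, we may assume that $M=1/9$. Choose
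a compact set $K$ on which \eqref{good} holds, with
$\mu(\C\setminus K)\le a/4$, and put $d(y)=\dist(y,K)$. Let
$\omega_y=m_{y,\,d(y)/2}$ for $y\notin K$, and let $\omega_y$ be the unit mass
at $y$ for $y\in K$. Define
$$
\wt\mu=\int\omega_y\,d\mu(y),\qquad\wt\nu=\int\omega_y\,d\nu(y).
$$
Then $|\wt\nu|\le\wt\mu$, $\wt\nu(\C)=\nu(\C)$, $\|\wt\mu\|=\|\mu\|$ and
$\wt\mu|K=\mu|K$. We claim that $\|\Ca\wt\nu\|_\infty\le1$.

For almost every $x$ we have $\Ca\wt\nu(x)=\int\Ca\omega_y(x)\,d\nu(y)$. If
$x\in K$, then $\Ca\omega_y(x)=1/(x-y)$ by \eqref{disk}, so
$|\Ca\wt\nu|=|\Ca\nu|\le M$ almost everywhere on $K$.

Now let $r=d(x)>0$, and pick $x'\in K$ with $|x-x'|=r$. Since
$r\le|x-y|+d(y)$, formula \eqref{disk} gives
$$
|\Ca\omega_y(x)|\le\frac1{\max(|x-y|,\,d(y)/2)}\le\frac3r
\qquad\text{for all }y .
$$
If $|x'-y|\ge2r$, then $|x-y|\ge|x'-y|/2\ge d(y)/2$. In that case
$\Ca\omega_y(x)=1/(x-y)$, which differs from $1/(x'-y)$ by at most
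$2r/|x'-y|^2$. By \eqref{good} and \eqref{tail} at the point $x'$,
\begin{align*}
|\Ca\wt\nu(x)|&\le\frac3r\,\mu(B(x',2r))+|\Ca_{2r}\nu(x')|
+2r\int_{\C\setminus B(x',2r)}\frac{d\mu(y)}{|x'-y|^2}\\
&\le6M+M+2M=1 .
\end{align*}

So Theorem 2 applies to $\wt\nu$ and $\wt\mu$, and gives a set $\wt F$. Put
$F=\wt F\cap K$. Since $\wt\mu(\C\setminus K)\le a/4$ and $\wt\mu|K=\mu|K$, we
have $\mu(F)\ge a/4$ and
$\|\Ca\|_{\mu|F}\le\|\Ca\|_{\wt\mu|\wt F}\le A\theta^{-2}$.\done

\bigskip
\centerline{\bf References}
\bigskip

{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[D] G. David, Unrectifiable $1$-sets have vanishing analytic capacity, Rev.
Mat. Iberoamericana 14 (1998), 369--479.

[DM] G. David, P. Mattila, Removable sets for Lipschitz harmonic functions in
the plane, Rev. Mat. Iberoamericana 16 (2000), 137--215.

[DO] A. M. Davie, B. {\O}ksendal, Analytic capacity and differentiability
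properties of finely harmonic functions, Acta Math. 149 (1982), 127--152.

[Du] J. Dudziak, Vitushkin's conjecture for removable sets, Universitext,
Springer, 2010.

[ENV] V. Eiderman, F. Nazarov, A. Volberg, The $s$-Riesz transform of an
$s$-dimensional measure in $\mathbb R^2$ is unbounded for $1<s<2$, J. Anal.
Math. 122 (2014), 1--23.

[FV] M. Fern\`andez-Vilaseca, A $Tb$ type theorem for suppressed kernels,
arXiv:2606.26401.

[Fo] F. Forelli, Analytic measures, Pacific J. Math. 13 (1963), 571--578.

[Ga] P. R. Garabedian, Schwarz's lemma and the Szeg\H{o} kernel function,
Trans. Amer. Math. Soc. 67 (1949), 1--35.

[Gl] I. Glicksberg, The abstract F. and M. Riesz theorem, J. Funct. Anal. 1
(1967), 109--122.

[L] J.-C. L\'eger, Menger curvature and rectifiability, Ann. of Math. (2) 149
(1999), 831--869.

[M] M. S. Melnikov, Analytic capacity: a discrete approach and the curvature
of measure, Mat. Sb. 186 (1995), no. 6, 57--76.

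[MV] M. S. Melnikov, J. Verdera, A geometric proof of the $L^2$ boundedness of
the Cauchy integral on Lipschitz graphs, Internat. Math. Res. Notices (1995),
no. 7, 325--331.

[MMP] A. Merlo, M. Mourgoglou, C. Puliatti, Local $Tb$ theorems with
applications to the Neumann problem and caloric measure, arXiv:2610.40135.

[NTV] F. Nazarov, S. Treil, A. Volberg, The $Tb$-theorem on non-homogeneous
spaces that proves a conjecture of Vitushkin, CRM preprint 519,
arXiv:1401.2479.

[S] A. D. Sarkar, Subadditivity of analytic capacity, arXiv:2612.12389.

[To] X. Tolsa, Analytic capacity, the Cauchy transform, and non-homogeneous
Calder\'on--Zygmund theory, Progress in Mathematics 307, Birkh\"auser, 2014.

[XT1] X. Tolsa, $L^2$-boundedness of the Cauchy integral operator for
continuous measures, Duke Math. J. 98 (1999), 269--304.

[XT2] X. Tolsa, Painlev\'e's problem and the semiadditivity of analytic
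capacity, Acta Math. 190 (2003), 105--149.

[Ve] J. Verdera, On the $T(1)$-theorem for the Cauchy integral, Ark. Mat. 38
(2000), 183--199.

[Vi] A. G. Vitushkin, The analytic capacity of sets in problems of
approximation theory, Russian Math. Surveys 22 (1967), no. 6, 139--200.

[Vo] A. Volberg, Calder\'on--Zygmund capacities and operators on
nonhomogeneous spaces, CBMS Regional Conference Series 100, AMS, 2003.

}

\end{document}
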